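\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}.\hspace{0.1in}}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Small Counterexamples and Unbounded Counterexamples to the Gamma-Theta Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph with $\gamma=\gamma^{\infty}=k$ and $\theta=t$ exists if and only if $t=k$ or $3\le k<t$. We also give a counterexample to the Gamma-Theta conjecture with 25 vertices, improving on the previous 243. No proof requires a computer.
\end{abstract}

\section{Definitions}

All graphs are finite, simple and nonempty. We write $N_G(v)$ for the set of neighbors of $v$ in $G$, and $\overline{G}$ for the complement of $G$. A set $D$ of vertices \emph{dominates} $G$ if every vertex outside $D$ has a neighbor in $D$. The \emph{domination number} $\gamma(G)$ is the least size of such a set. The independence number and the chromatic number are denoted by $\alpha(G)$ and $\chi(G)$. The \emph{clique covering number} $\theta(G)=\chi(\overline{G})$ is the least number of cliques needed to cover the vertices of $G$.

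A \emph{common neighbor} of a set $D$ is a vertex adjacent to every member of $D$. Thus $D$ dominates $G$ if and only if $D$ has no common neighbor in $\overline{G}$. We mostly work in the complement and use this fact throughout.

A \emph{plane} consists of a finite set of \emph{points} and at least two subsets called \emph{lines}. Each line has at least two points, any two points lie on exactly one line, and any two lines share exactly one point. Projective planes are examples. So are \emph{near-pencils}, in which one line contains all the points but one. An \emph{antiflag} is a pair $(p,\ell)$ consisting of a point $p$ and a line $\ell$ with $p\notin\ell$.

\section{Eternal Domination}

The eternal domination game was introduced by Burger et al.\ \cite{BCG}. A defender places guards on the vertices of a dominating set of $G$, one on each vertex. In every round an attacker names an unoccupied vertex $r$. The defender must move one guard along an edge to $r$, and the occupied vertices must again dominate $G$. A starting set from which the defender can play forever is an \emph{eternal dominating set}. The least size of such a set is the \emph{eternal domination number} $\gamma^{\infty}(G)$.

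\begin{Fact}[\cite{BCG}]\label{chain}
Every graph $G$ satisfies $\gamma(G)\le\alpha(G)\le\gamma^{\infty}(G)\le\theta(G)$.
\end{Fact}

Goddard, Hedetniemi and Hedetniemi \cite{GHH} proved that $\alpha=2$ implies $\gamma^{\infty}\le3$. Hence $\theta$ can be arbitrarily large when $\gamma^{\infty}=3$. Klostermeyer and MacGillivray \cite{KMa} showed that this remains so when $\alpha=\gamma^{\infty}=3$, whereas $\alpha=\gamma^{\infty}=2$ forces $\theta=2$. We include a proof of the last fact, since we also need a variant of it.

\begin{Fact}\label{bip}
Let $H=\overline{G}$. If $\gamma^{\infty}(G)\le2$, then $H$ is bipartite. If $\gamma^{\infty}(G)\le3$, then $N_H(v)$ induces a bipartite subgraph of $H$ for every $v$.
\end{Fact}

\begin{proof}
Suppose that $v_0v_1\cdots v_{2m}$ is an odd cycle of $H$ and that two guards defend $G$. By attacking $v_0$ and then $v_1$, where necessary, the attacker brings the guards to $v_0$ and $v_1$. If they occupy $v_0$ and $v_{2i-1}$ with $i<m$, attack $v_{2i+1}$. The guard on $v_0$ cannot respond, as this would leave $v_{2i}$ undominated. So the guards eventually occupy $v_0$ and $v_{2m-1}$, and $v_{2m}$ is undominated.

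If there are three guards and the cycle lies in $N_H(v)$, first bring a guard to $v$. This guard has no neighbor in $G$ on the cycle, so the same attacks defeat the other two.
\end{proof}

\section{The Gamma-Theta Conjecture}

The following statement is known as the Gamma-Theta conjecture. It appears as Question 7.1 in \cite{KMy}; see \cite{AK} for its history.

\begin{conjecture}\label{conj}
Every graph with $\gamma=\gamma^{\infty}$ satisfies $\gamma=\theta$.
\end{conjecture}

It holds for triangle-free graphs and subcubic graphs \cite{KMy}, for planar graphs \cite{Ta}, and for graphs with at most 11 vertices \cite{MMV}. Adamczewski and Klostermeyer \cite{AK} recently disproved it. They showed, with the help of a computer, that the complement of the Berlekamp--van Lint--Seidel graph has $\gamma=\gamma^{\infty}=3<\theta$. That graph has 243 vertices, and they asked for smaller examples.

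\begin{theorem}\label{small}
There is a graph $G$ with $25$ vertices such that $\gamma(G)=\gamma^{\infty}(G)=3$ and $\theta(G)=4$.
\end{theorem}

Disjoint copies of a counterexample make $\theta-\gamma$ large, but they do not change $\theta/\gamma$. One might therefore still hope that $\gamma=\gamma^{\infty}$ bounds $\theta$ by some function of $\gamma$. Our main theorem shows that it does not, and determines exactly which values occur.

\begin{theorem}\label{main}
Let $k$ and $t$ be positive integers. There is a graph $G$ with
\[
\gamma(G)=\gamma^{\infty}(G)=k\qquad\text{and}\qquad\theta(G)=t
\]
if and only if $t=k$ or $3\le k<t$. The graph can be chosen to be connected and, for $k\ge3$, to have at most $Ct^{5}(\log t)^{15}$ vertices, where $C$ is an absolute constant.
\end{theorem}

Both theorems come from one construction. Let $\Pi$ be a plane. A \emph{$\Pi$-graph} is a triangle-free graph $Y$ in which each vertex $y$ is labeled by an antiflag $(p(y),\ell(y))$ of $\Pi$, in such a way that for every $y$:
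\begin{itemize}
\item[(P)] $p$ maps $N_Y(y)$ bijectively onto the set of points of $\ell(y)$;
\item[(L)] $\ell$ maps $N_Y(y)$ bijectively onto the set of lines through $p(y)$.
\end{itemize}
Different vertices may have the same label. Every point is a value of $p$. Indeed, fix $y$. Each point lies on a line through $p(y)$, this line is a value of $\ell$ by (L), and its points are values of $p$ by (P).

Let $H(Y)$ be obtained from $Y$ by adding the lines of $\Pi$ as new, pairwise nonadjacent vertices, and joining a line $M$ to each $y\in V(Y)$ with $p(y)\in M$. Let $G(Y)$ be the complement of $H(Y)$. In the next two lemmas, adjacency refers to $H(Y)$.

\begin{lemma}\label{pairs}
Any two vertices of $H(Y)$ have a common neighbor. It is unique if the two vertices are adjacent. It is also unique if they are a vertex $y$ of $Y$ and a line other than $\ell(y)$.
\end{lemma}

\begin{proof}
Two lines are both adjacent to any vertex $y$ for which $p(y)$ is their common point.

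Two vertices $y,y'$ of $Y$ are both adjacent to any line containing $p(y)$ and $p(y')$. If $y$ and $y'$ are adjacent, then $p(y')\in\ell(y)$, so $p(y')\ne p(y)$ and this line is unique. They then have no common neighbor in $Y$, because $Y$ is triangle-free.

The common neighbors of $y\in V(Y)$ and a line $M$ are the vertices $x\in N_Y(y)$ with $p(x)\in M$. By (P), they correspond to the points of $M\cap\ell(y)$. So there is at least one, and there is exactly one if $M\ne\ell(y)$. Finally, $\ell(y)$ is not adjacent to $y$.
\end{proof}

\begin{lemma}\label{triples}
Let $r,a,b,c$ be distinct vertices of $H(Y)$. If each of $\{r,a,b\}$, $\{r,a,c\}$ and $\{r,b,c\}$ has a common neighbor, then so does $\{a,b,c\}$.
\end{lemma}

\begin{proof}
Let $x_{ab}$, $x_{ac}$, $x_{bc}$ be common neighbors of the three sets. If $r$ and $a$ have only one common neighbor, then $x_{ab}=x_{ac}$, and this vertex is adjacent to $a$, $b$ and $c$. By symmetry, we may assume that each of $a,b,c$ has at least two common neighbors with $r$.

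\emph{Case 1: $r$ is a line.} Then $x_{ab},x_{ac},x_{bc}\in V(Y)$. By Lemma \ref{pairs}, each of $a,b,c$ is either a line or a vertex $y$ with $\ell(y)=r$. Two vertices of the second kind have no common neighbor in $Y$, by (L). So we may assume that $a$ and $b$ are lines. The points $p(x_{ab})$ and $p(x_{ac})$ lie on both $r$ and $a$, so they are equal. Hence $p(x_{ac})\in b$, and $x_{ac}$ is adjacent to $a$, $b$ and $c$.

\emph{Case 2: $r\in V(Y)$.} By Lemma \ref{pairs}, each of $a,b,c$ is either a vertex of $Y$ or the line $\ell(r)$. Observe that vertices of $Y$ have a common neighbor if and only if their points lie on one line. This is because the points of the neighbors in $Y$ of a vertex $x\in V(Y)$ all lie on $\ell(x)$.

Suppose first that $a,b,c\in V(Y)$. If $p(a)=p(b)=p(c)=p(r)$, we are done. Otherwise, say $p(a)\ne p(r)$. The line through these two points contains $p(b)$ and $p(c)$, so it is a common neighbor of $\{a,b,c\}$.

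It remains to consider, say, $c=\ell(r)$ and $a,b\in V(Y)$. Then $x_{ac}$ and $x_{bc}$ belong to $N_Y(r)$. By (P), $p(r)$ and $p(a)$ are distinct points of $\ell(x_{ac})$, and $p(r)$ and $p(b)$ are distinct points of $\ell(x_{bc})$. Since $p(r),p(a),p(b)$ lie on one line, $\ell(x_{ac})=\ell(x_{bc})$. Now (L), applied at $r$, gives $x_{ac}=x_{bc}$. This vertex is adjacent to $a$, $b$ and $c$.
\end{proof}

As in \cite{AK}, the defender will only need to keep the guards on a dominating triple.

\begin{theorem}\label{construction}
For every $\Pi$-graph $Y$, the graph $G=G(Y)$ is connected and satisfies
\[
\gamma(G)=\gamma^{\infty}(G)=3\qquad\text{and}\qquad\chi(Y)\le\theta(G)\le\chi(Y)+1.
\]
\end{theorem}

\begin{proof}
The lines form a clique of $G$, and each $y\in V(Y)$ is adjacent in $G$ to $\ell(y)$. This gives connectedness, and the bounds on $\theta(G)=\chi(H(Y))$ follow as well. In the rest of the proof, adjacency refers to $H(Y)$. A guard can therefore move to $r$ exactly when it is \emph{not} adjacent to $r$.

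By Lemma \ref{pairs}, no two vertices dominate $G$. The same lemma shows that $H(Y)$ has a triangle, and that a triangle has no common neighbor. Hence $\gamma(G)=3$.

Let the guards occupy any set $D=\{a,b,c\}$ with no common neighbor, and let $r\notin D$ be attacked. Then $r$ has at most two neighbors in $D$.

If $r$ has no neighbor in $D$, then any guard can move to $r$. By Lemma \ref{triples}, one of the three resulting sets has no common neighbor.

If $r$ is adjacent only to $a$, then the guards on $b$ and $c$ can both move to $r$. Suppose that $\{r,a,b\}$ and $\{r,a,c\}$ both have common neighbors. Each must be the unique common neighbor of $r$ and $a$, which is then a common neighbor of $D$. So one of these two sets has none.

If $r$ is adjacent to $a$ and $b$, move the guard on $c$. If $\{r,a,b\}$ had a common neighbor $x$, then the adjacent vertices $r$ and $x$ would have the two common neighbors $a$ and $b$, contrary to Lemma \ref{pairs}.

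In each case the guards can again occupy a dominating set of $G$. Thus $\gamma^{\infty}(G)=3$.
\end{proof}

\section{A Counterexample with 25 Vertices}

Let $\Pi$ be the near-pencil with points $0,1,2,3,4$ and lines $L=\{1,2,3,4\}$ and $K_j=\{0,j\}$ for $1\le j\le4$. Let $Y$ have the 20 vertices $z_i$ and $x_{ij}$, where $1\le i,j\le4$. Join $z_i$ to $x_{i1},\dots,x_{i4}$. Then add the perfect matching on the vertices $x_{ij}$ given by the following table, in which the entry in row $i$ and column $j$ is the partner $x_{i'j'}$ of $x_{ij}$.
\[
\begin{array}{c|cccc}
 & 1 & 2 & 3 & 4\\ \hline
1 & x_{24} & x_{41} & x_{22} & x_{33}\\
2 & x_{32} & x_{13} & x_{44} & x_{11}\\
3 & x_{43} & x_{21} & x_{14} & x_{42}\\
4 & x_{12} & x_{34} & x_{31} & x_{23}
\end{array}
\]
In every entry $i'\ne i$ and $j'\ne j$, and along each row $j'$ takes all four values. Label $z_i$ by $(0,L)$ and $x_{ij}$ by $(j,K_{j'})$.

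\medskip

\begin{proof}[Proof of Theorem \ref{small}]
The labels are antiflags because $j'\ne j$, and $Y$ is triangle-free because $i'\ne i$. The neighbors of $z_i$ have the points $1,2,3,4$ and, in some order, the lines $K_1,K_2,K_3,K_4$. The neighbors of $x_{ij}$ have the labels $(0,L)$ and $(j',K_j)$. So (P) and (L) hold. By Theorem \ref{construction}, the 25-vertex graph $G(Y)$ has $\gamma=\gamma^{\infty}=3$.

In $H(Y)$, every $z_i$ is adjacent to every $K_j$, and the neighbors of $x_{ij}$ are $z_i$, $K_j$, $L$ and its partner. There are no other edges. We obtain a 4-coloring by using one color on $L$ and the $z_i$, one on the $K_j$, and two on the $x_{ij}$.

Suppose that $H(Y)$ has a 3-coloring, and let $L$ be red. The $x_{ij}$ are then blue or green, and both colors occur on them. The sets $\{z_1,\dots,z_4\}$ and $\{K_1,\dots,K_4\}$ have no color in common, so one of them is monochromatic. Its color is red, since every $x_{ij}$ has a neighbor in it. The other set then contains no red vertex.

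If the $K_j$ are red, then $z_i$ determines the color of $x_{ij}$, so this color depends only on $i$. The edges $x_{11}x_{24}$, $x_{21}x_{32}$ and $x_{33}x_{14}$ then require three different colors for $i=1,2,3$. If the $z_i$ are red, then the color of $x_{ij}$ depends only on $j$. The edges $x_{21}x_{32}$, $x_{22}x_{13}$ and $x_{43}x_{31}$ then require three different colors for $j=1,2,3$. Only blue and green are available, so both cases are impossible. Hence $\theta(G(Y))=4$.
\end{proof}

\section{Counterexamples with Large Clique Covering Number}

Let $q=2^m$ with $m\ge1$, and let $\Pi$ be a projective plane of order $q$. It has $N=q^2+q+1$ points and $N$ lines. Let $A$ be the graph on the $Nq^2$ antiflags in which $(p,\ell)$ and $(p',\ell')$ are adjacent when $p'\in\ell$ and $p\in\ell'$. Graphs of this kind occur in the work of Peeters \cite{Pe} on minimum rank.

Consider an edge of $A$ joining $w=(p,\ell)$ and $w'=(p',\ell')$. Its \emph{arc at $w$} is the ordered pair $(p',\ell\cap\ell')$ of distinct points of $\ell$. Each ordered pair $(u,v)$ of distinct points of $\ell$ is the arc at $w$ of exactly one edge. The other end of that edge consists of $u$ and the line through $p$ and $v$.

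Two edges of $A$ \emph{conflict} if they have a common end $w$ and their arcs at $w$ have a point in common. A point of $\ell$ lies in $2q$ arcs at $w$, so each edge conflicts with at most $8q$ others. The following lemma is proved in the appendix.

\begin{lemma}\label{sparse}
The graph $A$ has a spanning subgraph $B$ with no two conflicting edges such that
\[
\chi(B)\ge\frac{q}{2^{21}(2m+1)^3}.
\]
\end{lemma}

We now extend $B$ to a $\Pi$-graph by splitting each vertex of $A$ into $q$ vertices.

\begin{lemma}\label{split}
Every spanning subgraph $B$ of $A$ with no two conflicting edges is isomorphic to a subgraph of a $\Pi$-graph with $Nq^3$ vertices.
\end{lemma}

\begin{proof}
Let $w=(p,\ell)$ be an antiflag. The arcs at $w$ of the edges of $B$ are pairwise disjoint. So there is a permutation $\sigma_w$ of $\ell$, consisting of a single cycle of length $q+1$, such that $\sigma_w(u)=v$ for each of these arcs $(u,v)$. For any edge $ww'$ of $A$, with arc $(u,v)$ at $w$, let $i_w(w')$ be the unique $i\in\{1,\dots,q\}$ with $\sigma_w^i(u)=v$.

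Let $Y$ have the vertices $(w,i)$, where $w\in V(A)$ and $1\le i\le q$, and label $(w,i)$ by $w$. For each edge $ww'$ of $A$, join $(w,i_w(w'))$ to $(w',i_{w'}(w))$. The map $w\mapsto(w,1)$ embeds $B$ in $Y$.

The vertex $(w,i)$ has one neighbor for each $u\in\ell$. Its label consists of $u$ and the line through $p$ and $\sigma_w^i(u)$. Thus (P) holds, and (L) holds because $\sigma_w^i$ is a permutation.

Suppose that $(w,i)$ lies in a triangle whose other vertices have the labels $(p',\ell')$ and $(p'',\ell'')$. Then $p''\in\ell\cap\ell'$ and $p'\in\ell\cap\ell''$. So the two edges at $(w,i)$ come from the arcs $(p',p'')$ and $(p'',p')$. It follows that $\sigma_w^{2i}$ fixes $p'$, and therefore $q+1$ divides $2i$. This is impossible, since $q+1$ is odd and $1\le i\le q$. Hence $Y$ is triangle-free.
\end{proof}

Double covers give all the intermediate values of $\theta$.

\begin{lemma}\label{interpolate}
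If $Y$ is a $\Pi$-graph and $3\le t\le\chi(Y)$, then there is a $\Pi$-graph $Y'$ with $2|V(Y)|$ vertices such that $\theta(G(Y'))=t$.
\end{lemma}

\begin{proof}
For $F\subseteq E(Y)$, define a graph $Y_F$ on $V(Y)\times\{0,1\}$ as follows. For each edge $yy'$ of $Y$ and each $i\in\{0,1\}$, join $(y,i)$ to $(y',1-i)$ if $yy'\in F$, and to $(y',i)$ otherwise. Give $(y,i)$ the label of $y$. The projection to $Y$ is bijective on neighborhoods and would map a triangle to a triangle. So $Y_F$ is a $\Pi$-graph.

Put $c(F)=\chi(H(Y_F))=\theta(G(Y_F))$. Since $Y_\emptyset$ contains $Y$, we have $c(\emptyset)\ge t$. Since $Y_{E(Y)}$ is bipartite, Theorem \ref{construction} gives $c(E(Y))\le3$. Adding an edge $yy'$ to $F$ changes only edges at the nonadjacent vertices $(y,0)$ and $(y,1)$. These two vertices can be given one new color, so $c(F)$ changes by at most one. If the edges are added one at a time, $c(F)$ therefore takes the value $t$.
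\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\gamma(G)=\gamma^{\infty}(G)=k$ and $\theta(G)=t$. Then $t\ge k$ by Fact \ref{chain}. If $k=1$, then $\alpha(G)=1$ and so $t=1$. If $k=2$, then $t=2$ by Fact \ref{bip}. These two cases are realized by a single vertex and by the path on four vertices.

Now let $3\le k\le t$, and put $t_0=t-k+3$. Choose the least $m$ with $2^m\ge2^{21}(2m+1)^3t_0$. Then $m=O(\log t)$ and $q=O(t\log^3t)$. Lemmas \ref{sparse} and \ref{split} give a $\Pi$-graph with $Nq^3$ vertices and chromatic number at least $t_0$. By Lemma \ref{interpolate} and Theorem \ref{construction}, there is a connected graph $G_0$ with $\gamma(G_0)=\gamma^{\infty}(G_0)=3$ and $\theta(G_0)=t_0$. Its order is $2Nq^3+N=O(t^5\log^{15}t)$.

Choose a vertex $v$ of $G_0$, and add a vertex $v'$ adjacent to $v$ and to all the neighbors of $v$. For $1\le i\le k-3$, attach a path $v'u_iu_i'$ with two new vertices. The resulting graph $G$ is connected and has fewer than $2t$ additional vertices.

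A dominating set of $G$ meets each pair $\{u_i,u_i'\}$. Its remaining vertices, with $v'$ replaced by $v$, dominate $G_0$. Hence $\gamma(G)\ge k$. One guard defends each pair $\{u_i,u_i'\}$, and three guards defend the rest by treating $v'$ as $v$ and moving between these two vertices when needed. Hence $\gamma^{\infty}(G)\le k$, and $\gamma(G)=\gamma^{\infty}(G)=k$.

Finally, $G_0$ and the vertices $u_i'$ induce a subgraph with clique covering number $t_0+k-3=t$. A clique cover of this subgraph extends to $G$ by putting $v'$ with $v$ and $u_i$ with $u_i'$. Thus $\theta(G)=t$.
\end{proof}

Two questions about the order of counterexamples remain open. First, we have not proved that 25 is the minimum. By \cite{MMV} and Theorem \ref{small}, the minimum lies between 12 and 25. Second, let $f(t)$ be the least order of a graph with $\gamma=\gamma^{\infty}=3$ and $\theta=t$. Then
\[
\frac{(t-1)^2}{8}\le f(t)\le Ct^5(\log t)^{15},
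\]
and we do not know the correct exponent. The lower bound follows from Fact \ref{bip} by Wigderson's coloring argument \cite{Wi}. In the complement of such a graph of order $n$, repeatedly remove a neighborhood of size at least $\sqrt{2n}$, using two new colors on it. This takes at most $\sqrt{2n}$ colors, and what remains can be colored greedily with at most $\sqrt{2n}+1$ colors.

\section{Contribution Statement}

The constructions and proofs in this paper were produced by an AI model. The first counterexample to Conjecture \ref{conj}, and the strategy of moving among all dominating triples, are from \cite{AK}. The deletion argument in the appendix is the method of Krivelevich \cite{Kr}, which uses an estimate of Erd\H{o}s and Tetali \cite{ET}.

\section{Appendix}

Here we prove Lemma \ref{sparse}. Put $\lambda=2m+1$. For a set $I$ of antiflags, let $\varepsilon(I)$ be the number of edges of $A$ with both ends in $I$.

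\begin{lemma}\label{dense}
If $|I|=s\ge128\lambda q^3$, then $\varepsilon(I)\ge s^2/(256\lambda^2q^2)$.
\end{lemma}

\begin{proof}
For a point $p$, let $r(p)$ be the number of lines $\ell$ with $(p,\ell)\in I$. Let $d(p,u)$ be the number of these lines that pass through the point $u$. Then
\[
2\varepsilon(I)=\sum_{p,u}d(p,u)\,d(u,p).
\]
Since $r(p)\le q^2=2^{2m}$, there is an $R\in\{1,2,4,\dots,2^{2m}\}$ such that the set $P=\{p:R\le r(p)<2R\}$ satisfies $\sum_{p\in P}r(p)\ge s/\lambda$. Hence
\[
|P|R\ge\frac{s}{2\lambda}\ge64q^3.
\]

Fix $p\in P$ and write $r=r(p)$. Each line has $q+1$ points and any two lines meet once, so
\[
\sum_u d(p,u)=(q+1)r\qquad\text{and}\qquad\sum_u d(p,u)^2=r^2+qr.
\]
The mean of $d(p,u)$ over all points $u$ is $\bar d=(q+1)r/N\ge r/(q+1)\ge R/(2q)$. Moreover,
\[
\sum_u\bigl(d(p,u)-\bar d\,\bigr)^2=r^2+qr-\frac{(q+1)^2r^2}{N}\le qr.
\]
Call $u$ \emph{poor for $p$} if $d(p,u)<\bar d/2$. The number of such points is at most
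\[
\frac{4qr}{\bar d^{\,2}}\le\frac{4q(q+1)^2}{r}\le\frac{16q^3}{R}\le\frac{|P|}{4}.
\]
So for at least half of the pairs $(p,u)\in P\times P$, neither point is poor for the other. For each such pair, $d(p,u)$ and $d(u,p)$ are at least $R/(4q)$. Therefore
\[
\varepsilon(I)\ge\frac{|P|^2}{4}\cdot\frac{R^2}{16q^2}\ge\frac{s^2}{256\lambda^2q^2},
\]
as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Put $s=2^{21}\lambda^3q^3$. Select each edge of $A$ independently with probability $\rho=1/(256q)$. Fix a set $I$ of $s$ antiflags, and let $\mu=\rho\,\varepsilon(I)$. By Lemma \ref{dense},
\[
\mu\ge\frac{s^2}{2^{16}\lambda^2q^3}=32\lambda s.
\]
We consider two bad events for $I$.

The first is that at most $\mu/2$ edges inside $I$ are selected. By the Chernoff bound, its probability is at most $e^{-\mu/8}$.

The second is that there are $j=\lceil\mu/4\rceil$ pairwise disjoint pairs of conflicting selected edges, each pair having at least one edge inside $I$. In $A$ there are at most $8q\,\varepsilon(I)$ conflicting pairs with an edge inside $I$. So the probability of this event is at most
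\[
\frac{(8q\,\varepsilon(I))^j}{j!}\,\rho^{2j}=\frac{(\mu/32)^j}{j!}\le\Bigl(\frac{e\mu}{32j}\Bigr)^j\le\Bigl(\frac e8\Bigr)^j\le e^{-\mu/4}.
\]

There are at most $(Nq^2)^s\le(2q^4)^s\le e^{2\lambda s}$ sets $I$. The probability that a bad event occurs for at least one of them is therefore at most $2e^{2\lambda s}e^{-4\lambda s}<1$. Fix a selection for which no bad event occurs.

Take a maximal family of pairwise disjoint pairs of conflicting selected edges, and discard both edges of each pair. Let $B$ be the spanning subgraph formed by the remaining selected edges. By maximality, no two of its edges conflict. Inside any set $I$ of size $s$, more than $\mu/2$ edges were selected and at most $2(j-1)<\mu/2$ were discarded. Thus $B$ has no independent set of size $s$, and
\[
\chi(B)\ge\frac{Nq^2}{s}\ge\frac{q}{2^{21}\lambda^3},
\]
which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

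\bibitem{AK} T. Adamczewski and W. F. Klostermeyer, A counterexample to an eternal domination conjecture, arXiv:2609.11500 (2026).

\bibitem{BCG} A. P. Burger, E. J. Cockayne, W. R. Gr\"undlingh, C. M. Mynhardt, J. H. van Vuuren and W. Winterbach, Infinite order domination in graphs, \emph{J. Combin. Math. Combin. Comput.} \textbf{50} (2004), 179--194.

\bibitem{ET} P. Erd\H{o}s and P. Tetali, Representations of integers as the sum of $k$ terms, \emph{Random Structures Algorithms} \textbf{1} (1990), 245--261.

\bibitem{GHH} W. Goddard, S. M. Hedetniemi and S. T. Hedetniemi, Eternal security in graphs, \emph{J. Combin. Math. Combin. Comput.} \textbf{52} (2005), 169--180.

\bibitem{KMa} W. F. Klostermeyer and G. MacGillivray, Eternal dominating sets in graphs, \emph{J. Combin. Math. Combin. Comput.} \textbf{68} (2009), 97--111.

\bibitem{KMy} W. F. Klostermeyer and C. M. Mynhardt, Domination, eternal domination, and clique covering, \emph{Discuss. Math. Graph Theory} \textbf{35} (2015), 283--300.

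\bibitem{Kr} M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} \textbf{7} (1995), 145--155.

\bibitem{MMV} G. MacGillivray, C. M. Mynhardt and V. Virgile, Eternal domination and clique covering, arXiv:2110.09732 (2021).

\bibitem{Pe} R. Peeters, Orthogonal representations over finite fields and the chromatic number of graphs, \emph{Combinatorica} \textbf{16} (1996), 417--431.

\bibitem{Ta} D. Taletskii, The Gamma-Theta Conjecture holds for planar graphs, arXiv:2412.20120 (2024).

\bibitem{Wi} A. Wigderson, Improving the performance guarantee for approximate graph coloring, \emph{J. ACM} \textbf{30} (1983), 729--735.

\end{thebibliography}

\end{document}
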